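\documentclass[12pt,letterpaper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Diff}{Diff}

\title[Viehweg's hyperbolicity over compact bases]{Viehweg's hyperbolicity over compact bases follows from generic semipositivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Viehweg's hyperbolicity conjecture predicts that a smooth family of projective manifolds with semi-ample canonical sheaves can vary maximally only over a base of log-general type. Patakfalvi proved this when the base is projective or has a non-uniruled compactification \cite{Pat12}. The purpose of this note is to give a more elementary proof of his theorem.

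The common starting point is a theorem of Viehweg and Zuo, which provides symmetric differentials on the base \cite{VZ02}. The problem is to pass from these to pluricanonical forms. Over compact bases, Kebekus and Kov\'acs did so with Miyaoka's generic semipositivity theorem, assuming minimal models and abundance \cite{KK08}. Patakfalvi instead quoted the strengthening of Miyaoka's theorem stated in \cite{CPe11}: on a non-uniruled manifold, torsion free quotients of tensor powers of the cotangent bundle have pseudo-effective determinant. The original proof of that statement has a gap (see \cite[\S 1]{CP19}). Its proof in \cite{CP19} uses the duality theorem of \cite{BDPP13}, semistability for movable classes with its tensor product theorem, an algebraicity criterion for foliations, and positivity of relative canonical bundles. Campana and P\u{a}un also settled the conjecture for arbitrary bases, first with orbifold and minimal model techniques \cite{CP15} and then with the four tools just listed. Schnell's simplified proof \cite{Sch17} retains all four.

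We return to the two classical inputs of \cite{KK08}, the theorems of Viehweg--Zuo and Miyaoka, which we quote without proof. In place of the further machinery above we compute the order of vanishing of one Jacobian, and use two textbook facts on volumes, namely Siu's inequality and Fujita approximation. This gives a mean value inequality for the volume function, and the theorem follows by iterating it.

We work in the following setting.

\begin{notation}
\label{notation:base}
Let $B$ be a projective manifold of dimension $n \geq 1$ over an algebraically closed field of characteristic zero. Let $U$ be the complement of a reduced normal crossing divisor $\Delta$ on $B$.
\end{notation}

A family over $U$ has \emph{maximal variation} if its geometric generic fiber is not birational to a variety defined over a subfield of transcendence degree less than $n$ over the ground field. This holds when a general fiber is birational to only finitely many others.

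\begin{notation}
\label{notation:family}
Keeping Notation \ref{notation:base}, let $f : X \to U$ be a smooth projective morphism with connected fibers and maximal variation, such that $\omega_{X/U}$ is $f$-semi-ample.
\end{notation}

\begin{thm}[\cite{Pat12}]
\label{thm:main}
With Notation \ref{notation:family}, the divisor $K_B+\Delta$ is big in each of the following cases:
\begin{enumerate}
\item \label{itm:compact} $\Delta=\emptyset$;
\item \label{itm:nonuniruled} $B$ is not uniruled.
\end{enumerate}
\end{thm}

We apply Miyaoka's theorem on blow-ups $B'$ of $B$, at the cost of an error term involving $K_{B'/B}$. The closest earlier work on this term is by Trusiani \cite{Tru26}, who proved C.~Li's conjecture that it tends to zero along suitable Fujita approximations. Zhang has remarked, in the context of negative curvature, that this result can replace the use of canonical models \cite[\S 1.3]{Zha26}. Our inequality \eqref{eq:discrepancy} is a relative of the discrepancy bound that Trusiani obtains from Jacobian ideals, but we need neither his theorem nor the multiplier ideal and orthogonality arguments in its proof. The device of differentiating sections after a fixed ample twist comes from \cite{ELN96}, and that of combining Siu's inequality with Fujita approximation comes from \cite{BDPP13,BFJ09}.

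\section{Technicalities}

By the Lefschetz principle we may work over $\bC$. We begin with the results taken from the literature.

\begin{lem}[Viehweg--Zuo, {\cite[Theorem 1.4(iii)]{VZ02}}]
\label{lem:VZ}
With Notation \ref{notation:family}, there are an ample divisor $A$, an integer $m>0$ and a non-zero map $\sO_B(A) \to \Omega_B(\log \Delta)^{\otimes m}$.
\end{lem}

The cited theorem is phrased in terms of a big subsheaf $\sF \subseteq \Sym^l \Omega_B(\log \Delta)$. Bigness means that a sum of copies of $\sO_B(A)$ maps generically onto the reflexive hull of some $\Sym^e \sF$ \cite[Lemma 1.2]{VZ02}. Multiplying into $\Sym^{le} \Omega_B(\log \Delta)$ gives the form above, with $m=le$.

\begin{lem}[Miyaoka, {\cite[Corollary 8.6]{Miy87}}]
\label{lem:Miyaoka}
Let $M$ be an ample divisor on a non-uniruled projective manifold $Y$ of dimension $n$. For a suitable $l \gg 0$, the restriction of $\Omega_Y$ to the curve cut out by $n-1$ general members of $|lM|$ is nef.
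\end{lem}

A \emph{model} is a projective manifold $B'$ with a birational morphism $\pi : B' \to B$. We denote divisors on $B$ and their pullbacks by the same letter, and write $K_{B'/B}$ for the effective exceptional divisor defined by the Jacobian of $\pi$. Let $N$ be a divisor on $B$ with $|N| \neq \emptyset$. On any model resolving its base ideal we have $|N|=|M|+F$, with $|M|$ base point free. We call $M$ the \emph{moving part} and $F$ the \emph{fixed part} of $N$.

We write $P \leq Q$ if $Q-P$ is linearly equivalent to an effective divisor. If $P \leq Q$ are both nef, then replacing a factor $P$ by $Q$ does not decrease a product of $n$ nef divisors.

The volume $\vol(L)=\limsup_k n!\,h^0(kL)/k^n$ is positive exactly when $L$ is big, and equals $L^n$ when $L$ is nef. It is homogeneous of degree $n$, is unchanged by pullback to a model, does not decrease when an effective divisor is added, and extends continuously to real classes \cite[\S 2.2.C]{Laz04}. We need two further standard facts.

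\begin{lem}
\label{lem:volume}
With Notation \ref{notation:base}, the following hold.
\begin{enumerate}
\item \label{itm:Siu} \textup{(Siu, \cite[2.2.15, 2.2.33]{Laz04})} If $P$ and $Q$ are nef $\bQ$-divisors on a model, then $\vol(P-Q) \geq P^n - n\,Q \cdot P^{n-1}$.
\item \label{itm:Fujita} \textup{(Fujita, \cite[11.4.4, 11.4.11]{Laz04})} Let $L$ be a big $\bQ$-divisor on $B$ and let $\varepsilon>0$. For all sufficiently divisible $k>0$, the moving part $M$ of $kL$ satisfies $M^n \geq k^n(\vol(L)-\varepsilon)$.
\end{enumerate}
\end{lem}

Miyaoka's theorem enters only through the next inequality.

\begin{lem}
\label{lem:degree}
Assume that $B$ is not uniruled, and let $P$ be a divisor on $B$ admitting a non-zero map $\sO_B(P) \to \Omega_B^{\otimes m}$. Then
\[
(mK_{B'}-P) \cdot M^{n-1} \geq 0
\]
for every nef divisor $M$ on every model $B'$.
\end{lem}

\begin{proof}
By continuity and homogeneity we may assume that $M$ is ample. Since $B'$ is not uniruled, Lemma \ref{lem:Miyaoka} gives a general complete intersection curve $C$, of class a positive multiple of $M^{n-1}$, such that $\sE:=\Omega_{B'}|_C$ is nef. Pulling back forms and restricting to $C$ yields a map $\sO_C(P) \to \sE^{\otimes m}$, which is non-zero because $C$ is general. Its dual, twisted by $(\det \sE)^{\otimes m}$, is a non-zero map
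\[
\bigl(\textstyle\bigwedge^{n-1} \sE\bigr)^{\otimes m} \cong (\sE^{\vee} \otimes \det \sE)^{\otimes m} \longrightarrow \sO_C(mK_{B'}-P).
\]
The source is nef, so the target has non-negative degree.
\end{proof}

The last lemma is the key step. It shows that $K_{B'/B}$, which weakens the previous inequality, also makes moving parts grow faster.

\begin{lem}
\label{lem:growth}
Let $G$ be a very ample divisor on $B$ such that $T_B(G)$ is globally generated and $H^1(B,\sO_B(G))=0$. Let $N$ be a divisor with $|N| \neq \emptyset$, and let $M$ and $M_+$ be the moving parts of $N$ and $N+G$ on a common model $\pi : B' \to B$. Then $M \leq M_+$ and
\[
M_+^n - M^n \geq \Bigl(nG+\frac1n K_{B'/B}\Bigr) \cdot M^{n-1}.
\]
\end{lem}

\begin{proof}
Let $F$ and $F_+$ be the fixed parts. As $|G|$ is base point free, $R:=F-F_+$ is effective. Since $M_+ \sim M+G+R$, we get $M \leq M+G \leq M_+$ and
\begin{align*}
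M_+^n \geq M_+ \cdot (M+G)^{n-1} &= (M+G)^n + R \cdot (M+G)^{n-1} \\
&\geq M^n + (nG+R) \cdot M^{n-1}.
\end{align*}
It remains to show that $(nR-K_{B'/B}) \cdot M^{n-1} \geq 0$. Let $E \subseteq B'$ be a prime divisor with $E \cdot M^{n-1}>0$, and let $a$, $b$, $b_+$ be its coefficients in $K_{B'/B}$, $F$, $F_+$. It is enough to prove
\begin{equation}
\label{eq:discrepancy}
a \leq n(b-b_+).
\end{equation}
This is clear if $a=0$, so we may assume that $\dim \pi(E) \leq n-2$.

Choose an open set $W \subseteq B$ meeting $\pi(E)$, on which $\sO_B(N)$ and $\sO_B(G)$ are trivial and some global sections $\xi_1,\dots,\xi_n$ of $T_B(G)$ form a frame. We regard each $s \in H^0(B,\sO_B(N))$ as a function and each $\xi_i$ as a vector field on $W$. Consider the symbol sequence for differential operators of order at most one:
\[
0 \to \sO_B(G) \to \Diff^{\leq 1}\bigl(\sO_B(N),\sO_B(N+G)\bigr) \to T_B(G) \to 0 .
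\]
Since $H^1(B,\sO_B(G))=0$, each $\xi_i$ lifts to a global operator. On $W$ this operator has the form $s \mapsto \xi_i(s)+g_is$ with $g_i$ regular. Thus $\xi_i(s)+g_is$ represents a global section of $\sO_B(N+G)$, and so has order at least $b_+$ along $E$. As $\ord_E s \geq b \geq b_+$, we obtain
\begin{equation}
\label{eq:derivative}
\ord_E \xi_i(s) \geq b_+ \qquad \text{for all $i$ and all } s \in H^0(B,\sO_B(N)).
\end{equation}

Because $E \cdot M^{n-1}>0$, the morphism given by $|M|$ is generically finite on $E$. Hence there are $s_1,\dots,s_n \in H^0(B,\sO_B(N))$ such that $\ord_E s_1=b$ and the ratios $u_j=s_j/s_1$, for $2 \leq j \leq n$, restrict to algebraically independent functions on $E$. Note that $b>0$. Otherwise the $u_j$ would be regular at the generic point of $\pi(E)$, and would give $n-1$ algebraically independent functions on $\pi(E)$.

We compute in two ways the order along $E$ of the following $n$-form on $\pi^{-1}(W)$:
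\[
ds_1 \wedge \dots \wedge ds_n = s_1^n \cdot \frac{ds_1}{s_1} \wedge du_2 \wedge \dots \wedge du_n .
\]
The form multiplying $s_1^n$ has a simple pole along $E$, since its residue $b\,(du_2 \wedge \dots \wedge du_n)|_E$ is non-zero. So the order is $nb-1$. On the other hand, the left side is $\det(\xi_i(s_j))$ times the pullback of a generator of $\omega_W$. By \eqref{eq:derivative} its order is at least $nb_+ + a$. Therefore $nb_+ + a \leq nb-1$, which implies \eqref{eq:discrepancy}.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $A$ and $m$ from Lemma \ref{lem:VZ}. Case \eqref{itm:compact} reduces to case \eqref{itm:nonuniruled} by a standard argument. Indeed, if $\Delta=\emptyset$ and $B$ were uniruled, there would be a free rational curve $g : \bP^1 \to B$ through a general point \cite[Corollary 4.11]{Deb01}. The nef bundle $g^*T_B^{\otimes m}$ would then map non-trivially to the negative line bundle $g^*\sO_B(-A)$, which is impossible.

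So assume that $B$ is not uniruled, and set
\[
D:=K_B+\Delta-\frac1m A .
\]
Since $\Omega_B(\log \Delta) \subseteq \Omega_B(\Delta)$, Lemma \ref{lem:degree} applies to $P=A-m\Delta$. It shows that for every nef divisor $M$ on every model $B'$,
\begin{equation}
\label{eq:degree}
K_{B'/B} \cdot M^{n-1} \geq -D \cdot M^{n-1}.
\end{equation}
Let $G$ be a multiple of $A$ so large that it satisfies the hypotheses of Lemma \ref{lem:growth} and that the $\bQ$-divisor $H:=G-D/n^2$ is ample. We claim that for every $\bQ$-divisor $L$ on $B$ and every rational $t>0$,
\begin{equation}
\label{eq:mean}
2\vol(L) \leq \vol(L+tG)+\vol(L-tH).
\end{equation}

To prove this we may assume that $L$ is big. Let $k>0$ be sufficiently divisible, so that $r:=kt$ is an integer, $kL$ is integral and $|kL| \neq \emptyset$. For $0 \leq j \leq r$, let $M_j$ be the moving part of $kL+jG$, all taken on one model. Lemma \ref{lem:growth} gives $M_0 \leq \dots \leq M_r$ and, together with \eqref{eq:degree},
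\[
M_{j+1}^n - M_j^n \geq \Bigl(nG-\frac1n D\Bigr) \cdot M_j^{n-1} = nH \cdot M_j^{n-1} \geq nH \cdot M_0^{n-1}.
\]
Summing over $0 \leq j<r$, we find
\[
\vol(kL+rG) \geq M_r^n \geq M_0^n + nr\,H \cdot M_0^{n-1}.
\]
In the other direction, Lemma \ref{lem:volume}\eqref{itm:Siu} gives
\[
\vol(kL-rH) \geq \vol(M_0-rH) \geq M_0^n - nr\,H \cdot M_0^{n-1}.
\]
Adding these two inequalities and dividing by $k^n$ shows that the right side of \eqref{eq:mean} is at least $2M_0^n/k^n$. The claim now follows from Lemma \ref{lem:volume}\eqref{itm:Fujita}.

Finally, consider the continuous function
\[
\varphi(x):=\vol\bigl(A+2mn^2\,(xG-(1-x)H)\bigr), \qquad 0 \leq x \leq 1 .
\]
Given an integer $q>0$, start from $L=A$ and apply \eqref{eq:mean} $q$ times with $t=2mn^2/q$. This yields
\[
A^n \leq \frac{1}{2^q}\sum_{i=0}^q \binom{q}{i} \vol\bigl(A+itG-(q-i)tH\bigr)
= \frac{1}{2^q}\sum_{i=0}^q \binom{q}{i}\, \varphi\Bigl(\frac iq\Bigr).
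\]
With respect to the weights $2^{-q}\binom qi$, the numbers $i/q$ have mean $1/2$ and variance $1/(4q)$. Hence the last expression tends to $\varphi(1/2)$ as $q \to \infty$. Since $n^2(G-H)=D$, we conclude that
\[
0 < A^n \leq \varphi(1/2) = \vol(A+mD) = m^n \vol(K_B+\Delta).
\]
Thus $K_B+\Delta$ is big, of volume at least $A^n/m^n$.
\end{proof}

\end{document}
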